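\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\uu}{\underline{u}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Kelvin-Voigt damping by a differential multiplier]{Kelvin-Voigt damped waves under geometric control: a proof by one differential multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burq and Sun proved that Kelvin-Voigt damped waves decay exponentially under the geometric control condition when the damping satisfies $|\nabla a|\leq Ca^{1/2}$. We give a short proof which uses no propagation theorem and no pseudodifferential calculus at the boundary. Finite speed of propagation makes the damping negligible against every differential multiplier, and the control condition provides a multiplier with positive commutator.
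\end{abstract}

\maketitle

\section{Introduction}

Let $\overline\Omega$ be a compact connected smooth Riemannian manifold with smooth non-empty boundary, and let $a\geq0$. This note concerns the energy decay for
\begin{equation}\label{damped}
\left\{\begin{aligned}
&\partial_t^2u-\Delta u-\dv(a\nabla\partial_tu)=0,\qquad u|_{\partial\Omega}=0,\\
&(u,\partial_tu)|_{t=0}=(u_0,u_1)\in\cH=H^1_0(\Omega)\times L^2(\Omega).
\end{aligned}\right.
\end{equation}
The energy $E(t)=\|\nabla u(t)\|^2+\|\partial_tu(t)\|^2$ is the square of the norm of $\cH$. Here and below, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$. Solutions are given by the contraction semi-group generated by
\[
\cA(z,v)=\big(v,\ \Delta z+\dv(a\nabla v)\big),\qquad
D(\cA)=\{(z,v)\in H^1_0\times H^1_0;\ \Delta z+\dv(a\nabla v)\in L^2\}.
\]
Exponential decay can fail when $a$ has jumps~\cite{BS2}. It was obtained under various additional hypotheses in \cite{LR,Te,BC}, and then by Burq and Sun~\cite{BS} under the geometric control condition of~\cite{BLR}, for $a\in C^1(\overline\Omega)$ with $|\nabla a|\leq Ca^{1/2}$. We prove their theorem in the following form. By a \emph{ray} we mean a generalized bicharacteristic (Definition~\ref{def.ray}).

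\begin{theo}\label{thm1}
Suppose that $b=a^{1/2}$ is Lipschitz on $\overline\Omega$ and that every ray meets the set $\{a>0\}$. Then there are $C,\alpha>0$ such that all solutions of \eqref{damped} satisfy
\[
E(t)\leq Ce^{-\alpha t}E(0),\qquad t\geq0.
\]
\end{theo}

The damping term is too large to be treated as a source for the undamped equation. Burq and Sun observed that it becomes harmless in commutator estimates once a factor $a^{1/2}$ is moved to each side of the scalar product. They implement this by truncating the solution to $\{a\lesssim h\}$, where $h$ is the wavelength, and commuting $a^{1/2}$ with pseudodifferential operators. They then study a semi-classical measure separately in the interior and at elliptic, hyperbolic and diffractive boundary points, in order to apply the invariance theorem of Burq and Lebeau~\cite{BL}.

We keep their observation and replace the rest by two elementary steps. After the usual reduction in Section~\ref{sec.2}, we smooth the solution in Section~\ref{sec.3} by a function of the Laplacian which moves supports by at most $h$. This operator is bounded for the weight $1+b/h$, which disposes of the damping without ever differentiating $a$. In Section~\ref{sec.4} we turn the control condition into an escape function which is polynomial in the frequency, using a lemma on vector fields proved in the appendix. In Section~\ref{sec.5}, Green's formula for the corresponding differential operator ends the proof. Beyond basic facts on the Laplace and wave equations (elliptic regularity, unique continuation, finite speed), we quote only the Gearhart-Pr\"uss-Huang theorem and the existence of semi-classical measures on a closed manifold.

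Several of the tools are borrowed. The finite speed functional calculus comes from~\cite{CGT}. A spectral cut-off also serves in~\cite{Ga} to handle $H^{-1}$ sources, which are there small enough to be perturbations. Using escape functions as multipliers for boundary problems goes back to Morawetz, Ralston and Strauss~\cite{MRS}; see Miller~\cite{Mi} for their relation with geometric control. Lemma~\ref{alternative} is a variant of classical constructions of Lyapunov functions \cite{Su,Co,CLS}, and the extension by zero in Section~\ref{sec.5} follows G\'erard and Leichtnam~\cite{GL}.

\begin{rema}
Theorem~\ref{thm1} contains \cite[Theorem 1]{BS}. Indeed, if $|\nabla a|\leq Ca^{1/2}$, the functions $(a+\varepsilon)^{1/2}$ are uniformly Lipschitz, hence so is $a^{1/2}$. The inequality is printed in the preprint of~\cite{BS} without the prefactor $C$, but one is needed: $E'(0)=0$ when $u_0\in C_c^\infty(\Omega)$ and $u_1=0$. The boundary must also be non-empty, since otherwise $u=t$ is a solution.
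\end{rema}

\begin{rema}
As in~\cite{BDLR}, and unlike in~\cite{BS}, we assume neither uniqueness of rays nor finite order of contact with the boundary. The proof also applies to any measurable $a$ with $C^{-1}b^2\leq a\leq Cb^2$, where $b\geq0$ is Lipschitz and every ray meets $\{b>0\}$.
\end{rema}

\section{Contradiction argument}\label{sec.2}

By the Gearhart-Pr\"uss-Huang theorem \cite{Pr,Hu}, a contraction semi-group on a Hilbert space decays exponentially if the resolvent of its generator exists and is uniformly bounded on $i\R$. Existence is classical (see~\cite{Bu}), and we recall the argument.

\begin{lemma}\label{low}
For every $\lambda\in\R$, the operator $\cA-i\lambda$ has a bounded inverse.
\end{lemma}

\begin{proof}
The equation $(\cA-i\lambda)(z,v)=(f,g)$ amounts to $v=f+i\lambda z$ and
\[
-\dv\big((1+i\lambda a)\nabla z\big)-\lambda^2z=\dv(a\nabla f)-i\lambda f-g .
\]
By the Lax-Milgram and Rellich theorems, the left side defines a Fredholm operator of index $0$ from $H^1_0$ to $H^{-1}$, which is invertible for $\lambda=0$. Let $\lambda\neq0$ and let $z$ be in its kernel. Pairing with $z$ and taking imaginary parts gives $a\nabla z=0$. Hence $-\Delta z=\lambda^2z$, and $z$ vanishes on the non-empty open set $\{a>0\}$. By unique continuation, $z=0$.
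\end{proof}

The resolvent is therefore bounded on compact subsets of $i\R$. Suppose that Theorem~\ref{thm1} fails. Since $\cA$ commutes with complex conjugation, there are a sequence $h\to0^+$ and $(z_h,v_h)\in D(\cA)$ such that
\begin{equation}\label{sequence}
\|(z_h,v_h)\|_\cH=1,\qquad (\cA-ih^{-1})(z_h,v_h)=(f_h,g_h)\longrightarrow0\ \text{ in }\cH .
\end{equation}
We drop the index $h$ and set $P=-h^2\Delta-1$. Eliminating $z$, we find
\begin{equation}\label{eq.v}
h\nabla v=i\nabla z+h\nabla f,\qquad Pv=ih\dv(a\nabla v)-h^2\Delta f-ihg\quad\text{in }H^{-1}(\Omega).
\end{equation}
The rest of the note shows that no such sequence exists.

\section{A priori estimates}\label{sec.3}

All the estimates are expressed with the weight
\[
w=1+b/h .
\]

\begin{lemma}\label{energy}
We have $\|wh\nabla v\|=O(1)$, $\|v\|^2\to\frac12$ and, uniformly in $\psi\in H^1_0(\Omega)$,
\begin{equation}\label{source}
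|\langle Pv,\psi\rangle|\leq o(h)\,\big(\|\psi\|+\|wh\nabla\psi\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Pairing \eqref{sequence} with $(z,v)$ and taking real parts gives $\|b\nabla v\|=o(1)$. By \eqref{eq.v} we have $\|h\nabla v\|^2+\|v\|^2\to1$. Since $wh=h+b$, the first claim follows. Again by \eqref{eq.v},
\[
|\langle Pv,\psi\rangle|\leq h\|b\nabla v\|\|b\nabla\psi\|+h\|\nabla f\|\|h\nabla\psi\|+h\|g\|\|\psi\|,
\]
which gives \eqref{source}. The choice $\psi=v$ yields $\|h\nabla v\|^2-\|v\|^2\to0$, so $\|v\|^2\to\frac12$.
\end{proof}

Embed $\overline\Omega$ in a closed Riemannian manifold $M$ of the same dimension. Let $\cD$ be the algebra of finite sums $Q=\sum_kh^kQ^{(k)}$, where $Q^{(k)}$ is a smooth differential operator on $M$ of order at most $k$, independent of $h$. It is stable under formal adjoints. The semi-classical principal symbol $\sigma(Q)$ is a smooth function on $T^*M$, polynomial in $\xi$, and every such function is a symbol. We have $\sigma(P)=p=|\xi|^2-1$, and $\frac ih[P,Q]\in\cD$ has symbol $H_p\sigma(Q)$.

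Fix a real even Schwartz function $\chi$ with $\chi(1)=1$ and $\widehat\chi$ supported in $[-1,1]$. With $\Delta$ the Dirichlet Laplacian of $\Omega$, put
\[
S=\chi(h\sqrt{-\Delta})=\frac1{2\pi}\int_{-1}^1\widehat\chi(t)\cos(th\sqrt{-\Delta})\,dt,
\qquad \|\phi\|_{-1}=\|(1-h^2\Delta)^{-1/2}\phi\|.
\]
The norm $\|\cdot\|_{-1}$ is dual to the norm $(\|\psi\|^2+\|h\nabla\psi\|^2)^{1/2}$ of $H^1_0$. The elliptic estimates $\|\psi\|_{H^k}\leq C_k\|(-\Delta)^{k/2}\psi\|$ and the rapid decay of $\chi$ show that $S$ maps $H^{-1}$ to $C^\infty(\overline\Omega)\cap H^1_0$, and that
\begin{equation}\label{smoothing}
\|QS\phi\|\leq C_Q\|\phi\|_{-1},\qquad Q\in\cD .
\end{equation}
The next lemma is the only place where the Lipschitz bound on $b$ is used.

\begin{lemma}\label{weighted}
Let $Q\in\cD$, and let $T$ be either $QS$, acting on functions, or $QSh\dv$, acting on vector fields. Then $\|wT\phi\|\leq C\|w\phi\|$, with $C$ independent of $h$.
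\end{lemma}

\begin{proof}
By \eqref{smoothing}, $T$ is uniformly bounded on $L^2$. By finite speed of propagation, $S$ enlarges supports by a distance at most $h$. The same is then true of $h\nabla S$, of its adjoint $-Sh\dv$, and of $T$. Over a distance $h$, the weight $w$ varies by at most the Lipschitz constant $\kappa$ of $b$. Write $\phi=\sum_{k\geq1}\phi_k$ with $\phi_k=\mathbf 1_{\{k\leq w<k+1\}}\phi$. Then $T\phi_k$ is supported in $\{k-\kappa\leq w\leq k+1+\kappa\}$. These sets have bounded overlap, so
\[
\|wT\phi\|^2\leq C\sum_k\|wT\phi_k\|^2\leq C\sum_k(k+1+\kappa)^2\|\phi_k\|^2\leq C\|w\phi\|^2 .\qedhere
\]
\end{proof}

We now replace $v$ by the smooth function
\[
u=-h^2\Delta Sv=-Sh\dv(h\nabla v).
\]

\begin{prop}\label{apriori}
The function $u$ vanishes on $\partial\Omega$ and $\|u\|^2\to\frac12$. For every $Q\in\cD$,
\begin{equation}\label{key}
\|wQu\|=O(1),\qquad \|QPu\|=o(1),\qquad (Pu,Qu)=o(h).
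\end{equation}
In particular $\|Qu\|=O(1)$ and $\|bu\|=O(h)$.
\end{prop}

\begin{proof}
The function $u$ lies in the range of $S$, hence in $H^1_0$. Since $hw$ is bounded, \eqref{source} implies $\|Pv\|_{-1}=o(1)$. From
\[
|s^2\chi(s)-1|\leq C|s^2-1|(1+s^2)^{-1/2}
\]
we get $\|u-v\|\leq C\|Pv\|_{-1}=o(1)$, so $\|u\|^2\to\frac12$. As $Pu=-h^2\Delta SPv$, the second estimate in \eqref{key} follows from \eqref{smoothing}. The first follows from Lemmas~\ref{weighted} and~\ref{energy}, which give $\|wQu\|\leq C\|wh\nabla v\|=O(1)$.

For the third, the self-adjointness of $\Delta S$ gives
\[
(Pu,Qu)=\langle Pv,\psi\rangle,\qquad \psi=-h^2\Delta S(Qu)\in H^1_0 .
\]
We apply Lemma~\ref{weighted} to $h^2\Delta S$ and to $hX_j\,h^2\Delta S$, where the $X_j$ are finitely many vector fields spanning $TM$. This gives $\|w\psi\|+\|wh\nabla\psi\|\leq C\|wQu\|=O(1)$, and \eqref{source} concludes the proof.
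\end{proof}

The damped equation will not be used again.

\section{Geometry, escape function}\label{sec.4}

\subsection{Geometry}
In a collar of $\partial\Omega$ we use normal coordinates $(y,x')\in(-y_0,y_0)\times\partial\Omega$, with $y>0$ in $\Omega$, and dual variables $(\eta,\xi')$. Then
\[
p=\eta^2-r(y,x',\xi'),\qquad H_p=2\eta\,\partial_y+r_y\,\partial_\eta-H_r',
\]
where $r_y=\partial_yr$ and $H'_r$ is the Hamilton field of $r$ in the variables $(x',\xi')$. The letter $\beta$ denotes a cut-off in $C_c^\infty(-y_0,y_0)$ equal to $1$ near $0$. We recall the Melrose-Sj\"ostrand definition of rays (\cite{MS}, \cite[Section 24.3]{Ho}).

\begin{definition}\label{def.ray}
A \emph{ray} is a map $\rho$ from $\R$ to $\Sigma=\{(x,\xi);\ x\in\overline\Omega,\ p=0\}$ which is an integral curve of $H_p$ over $\Omega$, whose components $(y,x',\xi')$ are continuous in the collar, and which satisfies the following at each time $t_0$ with $y(t_0)=0$.
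\begin{enumerate}
\item At a hyperbolic point ($r>0$) or a diffractive point ($r=0$, $r_y>0$), we have $y(t)>0$ for all $t\neq t_0$ close to $t_0$.
\item At a gliding point ($r=0$, $r_y\leq0$), $\rho$ is differentiable with derivative $-H'_r$.
\end{enumerate}
\end{definition}

In~\cite{BS}, condition (2) is tested on functions $F$ which are invariant under reflection at the boundary. These satisfy $\partial_\eta F=0$, hence $H_pF=-H'_rF$, at gliding points. So our rays are also rays in the sense of that paper.

\subsection{The escape function}
Let $K=\Sigma\cap\{a=0\}$. The control condition says that this compact set contains no ray.

\begin{prop}\label{escape}
There is a real smooth function $q$ on $T^*M$, polynomial in $\xi$, such that
\[
H_pq>0\ \text{ on }K,\qquad q=q_0+\ell^2\eta\ \text{ near }\partial\Omega,
\]
where $q_0(y,x',\xi')$ and $\ell(y,x',\xi')$ are real and polynomial in $\xi'$.
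\end{prop}

\begin{proof}
We may assume $K\neq\emptyset$. The idea is to view a reflection as a motion along $\partial_\eta$ inside the compact set
\[
K'=\{(x,\xi);\ x\in\partial\Omega,\ p\leq0\}.
\]
An embedding $M\subset\R^n$ gives an embedding $T^*M\simeq TM\subset\R^{2n}$ which is linear on the fibres. Polynomials on $\R^{2n}$ then restrict to polynomials in $\xi$. We apply Lemma~\ref{alternative} to $H_p$ on $K$ and $\partial_\eta$ on $K'$, extended continuously to $\R^{2n}$. Either there is a real $\tilde q$, polynomial in $\xi$, with
\begin{equation}\label{qtilde}
H_p\tilde q>0\ \text{ on }K,\qquad \partial_\eta\tilde q>0\ \text{ on }K',
\end{equation}
or there are a Lipschitz curve $\gamma:\R\to K\cup K'$ and a measurable $\theta:\R\to[0,1]$ such that, almost everywhere,
\begin{equation}\label{inclusion}
\dot\gamma=\theta H_p+(1-\theta)\partial_\eta,\qquad \gamma\in K\ \text{ if }\theta>0,\qquad \gamma\in K'\ \text{ if }\theta<1 .
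\end{equation}
In the first two steps we exclude \eqref{inclusion} by producing a ray in $K$.

\smallskip\noindent
$\bullet$ \textbf{Step 1: a change of time.}
Let $t(s)=\int_0^s\theta$. Along $\gamma$, the function $\beta(y)\eta$ is bounded and its derivative is at least $1-C\theta$. Hence $|s|\leq C(1+|t(s)|)$, and $t$ maps $\R$ onto $\R$. Let $s(t)$ be the largest preimage of $t$, and set $\rho(t)=\gamma(s(t))$. On no interval $[s(t),s(t)+\varepsilon]$ does $\theta$ vanish almost everywhere, so $\rho(t)\in K$. The image of the measure $\theta\,ds$ is $dt$. Thus, for smooth $F$ and $t_1<t_2$,
\[
F(\rho(t_2))-F(\rho(t_1))=\int_{t_1}^{t_2}H_pF(\rho(t))\,dt+\int_{s(t_1)}^{s(t_2)}(1-\theta)\,\partial_\eta F(\gamma(s))\,ds .
\]
The last integral involves only points over $\partial\Omega$, and $\gamma(s)$ has the same base point as $\rho(t(s))$. Consequently $\rho$ is an integral curve of $H_p$ over $\Omega$. In the collar, $(y,x',\xi')$ is Lipschitz in $t$, we have $y\geq0$ and $\eta^2=r$, and
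\begin{equation}\label{billiard}
\dot y=2\eta,\qquad(\dot x',\dot\xi')=-H'_r,\qquad\dot r=2\eta r_y,\qquad
\eta(t)-\int^tr_y\ \text{ is non-decreasing}.
\end{equation}

\smallskip\noindent
$\bullet$ \textbf{Step 2: $\rho$ is a ray.}
Suppose that $y=0$ at some time, which we take to be $t=0$. There are four cases.

If $r(0)>0$, the limits $\eta(0^\pm)$ exist and have square $r(0)$. Since $y\geq0$ and $\dot y=2\eta$, they equal $\pm\sqrt{r(0)}$. So $y>0$ for small $t\neq0$.

If $r(0)=0$ and $r_y(0)>0$, then $\eta(0)=0$ and $\eta$ is strictly increasing near $0$ by \eqref{billiard}. Again $y>0$ for small $t\neq0$.

If $r(0)=r_y(0)=0$, then $|\dot r|\leq C|t|\sqrt r$. Hence $|\eta|=\sqrt r=O(t^2)$ and $y=O(|t|^3)$.

If $r(0)=0$ and $r_y(0)<0$, we follow \cite[Section 24.3]{Ho} and consider $e=r-yr_y$. Near $t=0$ we have $e\geq r+cy$ with $c>0$, while $\dot e=-y\frac{d}{dt}r_y=O(e)$. As $e(0)=0$, Gronwall's lemma gives $y=\eta=0$ near $t=0$.

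In the last two cases $y$ and $\eta$ have derivative $0$ at $t=0$. Moreover $(x',\xi')$ is $C^1$ with derivative $-H'_r$, because $H'_r$ does not depend on $\eta$. Thus $\rho$ is a ray contained in $K$, contrary to the assumption. So \eqref{qtilde} holds.

\smallskip\noindent
$\bullet$ \textbf{Step 3: the form of $q$ near the boundary.}
Polynomial division in $\eta$ gives $\tilde q=q_0+q_1\eta+q_2p$ in the collar, with $q_0,q_1$ independent of $\eta$. On $\{y=0,\ r\geq0\}$ we have, by \eqref{qtilde},
\[
q_1=\frac12\int_{-1}^1(\partial_\eta\tilde q)|_{\eta=s\sqrt r}\;ds>0 .
\]
After shrinking $y_0$, the values of $q_1$ on $\{r\geq0\}$ lie in a compact interval $I\subset(0,\infty)$. Let $\pi$ be a real polynomial close to the square root in $C^1(I)$, and set
\[
\ell=\pi(q_1),\qquad q=\tilde q-\beta(y)q_2p+\beta(y)(\ell^2-q_1)\eta .
\]
Then $q=q_0+\ell^2\eta$ near $\partial\Omega$. On $K$, the field $H_p$ annihilates the second term. Applied to the third term, it gives an error which tends uniformly to $0$ on $K$ as $\pi$ approaches the square root. Hence $H_pq>0$ on $K$ for a suitable $\pi$.
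\end{proof}

\section{The multiplier argument}\label{sec.5}

Call $Q\in\cD$ \emph{reduced} if, near $\partial\Omega$, it has the form $Q_0+Q_1hD_y$, where $D_y=-i\partial_y$ and $Q_0,Q_1$ are tangential, that is, contain no derivative in $y$. Let $u$ be as in Proposition~\ref{apriori}, and put $\varphi=hD_yu|_{\partial\Omega}$. The index $\partial$ refers to $L^2(\partial\Omega)$.

\begin{lemma}\label{green}
If $Q$ is reduced, then
\[
\Big(\frac ih[P,Q]u,u\Big)+(Q_1\varphi,\varphi)_\partial=o(1).
\]
In particular $\|\varphi\|_\partial=O(1)$.
\end{lemma}

\begin{proof}
On $\partial\Omega$ we have $u=0$ and $Qu=Q_1\varphi$. Green's formula therefore gives
\[
(PQu,u)=(Qu,Pu)+ih(Q_1\varphi,\varphi)_\partial,\qquad (QPu,u)=(Pu,Q^*u).
\]
Both $(Qu,Pu)$ and $(Pu,Q^*u)$ are $o(h)$ by \eqref{key}, which proves the identity. For the last claim, take $Q=\beta(y)hD_y$ and use \eqref{key} to bound the commutator term.
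\end{proof}

\begin{lemma}\label{measure}
There is a positive measure $\mu$ on $K$, of mass $\frac12$, such that along a subsequence
\[
(Gu,u)\longrightarrow\int_K\sigma(G)\,d\mu\qquad\text{for all }G\in\cD .
\]
\end{lemma}

\begin{proof}
Let $\uu\in H^1(M)$ be the extension of $u$ by zero. It is bounded in $L^2(M)$. Hence (see \cite[Section E.3]{DZ}) there are a subsequence and a positive Radon measure $\mu$ on $T^*M$ such that $(A\uu,\uu)_M\to\int\sigma(A)\,d\mu$ for every compactly microlocalized semi-classical pseudodifferential operator $A$ on $M$. For such an $A$, the trace inequality gives $\|A\uu\|_\partial=O(h^{-1/2})$. By Green's formula, \eqref{key} and Lemma~\ref{green},
\[
|(\uu,PA\uu)_M|\leq\|Pu\|\|A\uu\|+h\|\varphi\|_\partial\|A\uu\|_\partial=o(1).
\]
Thus $p\mu=0$. Since $\uu=0$ outside $\overline\Omega$ and $\|bu\|\to0$, the measure $\mu$ is supported in $K$.

Suppose first that $G$ is reduced. As $u|_{\partial\Omega}=0$, the distribution $G\uu$ is the extension of $Gu$ by zero, so it is bounded in $L^2(M)$. For $A_R=\beta(-h^2\Delta_M/R^2)$ we have $\|\uu-A_R\uu\|_M\leq CR^{-1}\|h\nabla u\|=O(R^{-1})$, and therefore
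\[
(Gu,u)=(A_RG\uu,\uu)_M+O(R^{-1}),
\]
uniformly in $h$. For large $R$ we have $\sigma(A_R)=1$ on $K$. The claim follows by letting $h\to0$ and then $R\to\infty$. The case $G=1$ gives the mass of $\mu$.

In the collar, $P$ is monic of degree $2$ in $hD_y$. By division, any $G\in\cD$ can thus be written $G'+G''P$ with $G',G''\in\cD$ and $G'$ reduced. Then $\sigma(G)=\sigma(G')$ on $K$, and $\|G''Pu\|\to0$ by \eqref{key}. This proves the general case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $q$ be given by Proposition~\ref{escape}, and let $Q_0$ and $L$ be tangential operators with symbols $q_0$ and $\ell$. By a partition of unity, there is $Q\in\cD$ with symbol $q$ which equals $Q_0+L^*L\,hD_y$ near $\partial\Omega$. Lemmas~\ref{measure} and~\ref{green} give
\[
0<\int_KH_pq\,d\mu=\lim\Big(\frac ih[P,Q]u,u\Big)=-\lim\|L\varphi\|_\partial^2\leq0 .
\]
This contradiction shows that the sequence \eqref{sequence} does not exist.
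\end{proof}

\appendix

\section{An alternative for two vector fields}

\begin{lemma}\label{alternative}
Let $K_1,K_2\subset\R^N$ be non-empty compact sets, and let $V_1,V_2$ be continuous vector fields on $\R^N$. At least one of the following holds.
\begin{enumerate}
\item There is a real polynomial $q$ with $V_jq>0$ on $K_j$ for $j=1,2$.
\item There are a Lipschitz curve $\gamma:\R\to K_1\cup K_2$ and measurable functions $\theta_1,\theta_2\geq0$ with $\theta_1+\theta_2=1$ such that, almost everywhere, $\dot\gamma=\theta_1V_1(\gamma)+\theta_2V_2(\gamma)$ and $\gamma\in K_j$ if $\theta_j>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, a \emph{step} of type $j$ and duration $t\in(0,\varepsilon]$ is a segment from $z$ to $z+tV_j(\zeta)$, where $\zeta\in K_j$ and $|z-\zeta|<\varepsilon$. An $\varepsilon$-\emph{chain} is a path made of finitely many consecutive steps, and its duration is the sum of theirs.

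Suppose that for some $\varepsilon$ the durations of $\varepsilon$-chains are bounded. Let $\tau(z)$ be the supremum of the durations of the chains ending at $z$, and $\tau(z)=0$ if there is none. A small translate of a chain is a chain, so the bounded function $\tau$ is lower semi-continuous, hence measurable. Adding one step gives
\[
\tau(z+tV_j(\zeta))\geq\tau(z)+t\qquad\text{for }\zeta\in K_j,\ |z-\zeta|<\varepsilon,\ 0<t\leq\varepsilon .
\]
Let $\tilde\tau$ be the convolution of $\tau$ with a smooth probability density supported in $\{|z|<\varepsilon\}$. Then $\tilde\tau(\zeta+tV_j(\zeta))\geq\tilde\tau(\zeta)+t$, so $V_j\tilde\tau\geq1$ on $K_j$. Approximating $\tilde\tau$ in $C^1$ by a polynomial on a large ball gives (1).

Otherwise, for each $n$ there is a $\frac1n$-chain of duration at least $2n$. Parametrizing it by duration gives uniformly Lipschitz curves $\gamma_n:[-n,n]\to\R^N$. Let $\theta_{j,n}$ be the indicator function of the times spent in steps of type $j$. By uniform continuity of the $V_j$ on compact sets, we have, uniformly almost everywhere,
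\[
\dot\gamma_n=\sum_j\theta_{j,n}V_j(\gamma_n)+o(1),\qquad \theta_{j,n}\dist(\gamma_n,K_j)=O(1/n).
\]
Along a subsequence, $\gamma_n\to\gamma$ locally uniformly and $\theta_{j,n}\to\theta_j$ weakly-$*$ in $L^\infty$. Passing to the limit in these two relations gives (2).
\end{proof}

\end{document}
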